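\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\sS{\mathsf S}
\newcommand\sI{\mathsf I}
\newcommand\sR{\mathsf R}
\newcommand\sT{\mathsf T}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\hG{\widehat G}
\newcommand\Rz{\mathfrak R_0}
\newcommand\cK{\mathcal K}
\newcommand\cZ{\mathcal Z}

\title[SIR epidemic without a second moment]
{Law of large numbers for the SIR epidemic on a simple random graph
with given degrees and no second moment}
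\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Markovian SIR epidemic on a uniformly random simple graph with
prescribed degrees. Janson, Luczak and Windridge proved a law of large numbers
when the degrees have bounded second moment, and suggested that this condition
can be dropped, as it can for the configuration multigraph.

We settle this question. Their limit, threshold and outbreak probability remain
valid whenever the vertices of degree at least of order $\sqrt n$ meet $o(n)$
edges, and hence for all uniformly integrable degrees. In general their limit
is wrong for the simple graph. If the maximum degree is $o(n)$ and a linear
number of half-edges is infective, our condition is also necessary, apart from
a degenerate case.

We find the correct limit for every degree sequence allowed by their multigraph
theorem, and we also remove the uniform integrability of the susceptible
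degrees. The main tool compares an arbitrary sparse uniform graph with a
weighted model, at a subexponential cost.
\end{abstract}

\maketitle

\section{Introduction}

In the Markovian SIR epidemic on a graph, an infective vertex passes the disease
to each susceptible neighbour at rate $\beta>0$, and recovers permanently at rate
$\rho\ge0$. A standard choice of contact network is the uniformly random simple
graph $G$ with given degrees $d_1,\dots,d_n$. It is usually studied through the
configuration multigraph $G^*$, which is obtained by pairing half-edges uniformly
at random.

Differential equations for this epidemic were proposed by Volz \cite{Volz} and
simplified by Miller \cite{Miller}. They were justified by Decreusefond, Dhersin,
Moyal and Tran \cite{DDMT} under a fifth moment condition, and by Bohman and
Picollelli \cite{BP} and Barbour and Reinert \cite{BarR} for bounded degrees.

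Janson, Luczak and Windridge \cite{JLW} proved a law of large numbers on $G^*$
whose only moment condition, beyond a bounded mean degree, is uniform
integrability of the susceptible degrees. For $G$ they assumed
$\sum_v d_v^2=O(n)$, which keeps the probability that $G^*$ is simple away from
zero but excludes power laws with exponent between $2$ and $3$. In
\cite[Remark 2.5]{JLW} they state their suspicion that this assumption is
unnecessary.

Later work includes the near-critical epidemic \cite{JLWH}, central limit
theorems for bounded degrees \cite{Ball}, and limit theorems on locally
convergent graphs \cite{CR,MHZ}. Bollob\'as and Riordan \cite{BR} identified the
local structure and the giant component of $G$ for uniformly integrable degrees.
Combined with \cite{CR,MHZ}, their work bears on the case where all degrees are
uniformly integrable and a positive fraction of the vertices is initially
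infective. This approach does not describe an outbreak grown from a few
infectives. For arbitrary degrees, Joos, Perarnau, Rautenbach and Reed
\cite{JPRR} determined when $G$ has a giant component.

\textbf{Our contribution.}
We prove a law of large numbers on $G$ under the hypotheses that \cite{JLW} uses
for $G^*$ (Theorem~\ref{t:main}). Those hypotheses allow a few infective or
recovered vertices to carry a positive fraction of the edges. In a simple graph
such vertices may be unable to form as many edges among themselves as they do in
$G^*$, and this changes the limit. Thus the suggestion in \cite{JLW} is false in
general (Example~\ref{ex}). It is true under a sharp condition, much weaker than
a bounded second moment (Theorem~\ref{t:sharp}). We also compute the parameters
of the true limit from the degrees (Theorem~\ref{t:par}), find the probability of
a large outbreak (Theorem~\ref{t:out}), and remove the uniform integrability of
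the susceptible degrees (Theorem~\ref{t:noUI}).

The weighted model that we use is a variant of the maximum entropy model, or
$\beta$-model, studied for dense graphs by Chatterjee, Diaconis and Sly
\cite{CDS} and Barvinok and Hartigan \cite{BH}. Mehrdad \cite{Meh} recently
compared $G$ with the $\beta$-model for arbitrary degrees, with an error too
large for graphs with $O(n)$ edges. The idea of playing exponential concentration
against a subexponential loss is taken from \cite{BR}. Our exploration of the
epidemic and its branching approximation follow \cite{JLW}, with switchings in
the style of McKay \cite{McKay} replacing the uniform pairing.

Section~\ref{s:res} states the results. Section~\ref{s:comp} develops the
comparison model, and Section~\ref{s:par} applies it to the neighbourhoods of
susceptible vertices. The law of large numbers is proved in Section~\ref{s:lln},
the outbreak probability in Section~\ref{s:out}, and the sharp condition in
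Section~\ref{s:sharp}. Section~\ref{s:noUI} removes uniform integrability.
Appendix~\ref{a:repair} proves a deterministic lemma on degree sequences.

\section{Model, notation, assumptions and results}\label{s:res}

Let $(d_v)_{v\in V}$, $|V|=n$, be the degree sequence of some simple graph, and
let $G$ be uniform among all such graphs. Write $M=\sum_v d_v$ and
$\Delta=\max_v d_v$. The closed neighbourhood of $v$ is $N[v]$, and $e(A,B)$ is
the number of ordered adjacent pairs in $A\times B$.

A fixed partition $V=\sS\cup\sI\cup\sR$ gives the initially susceptible,
infective and recovered vertices. For $\sT\in\{\sS,\sI,\sR\}$ put $n_\sT=|\sT|$
and $m_\sT=\sum_{v\in\sT}d_v$. Let $n_{\sS,k}$ be the number of vertices of
degree $k$ in $\sS$. The numbers of vertices in the three states at time $t$ are
$S_t,I_t,R_t$; for $t<0$ they keep their initial values.

Limits are taken as $n\to\infty$, and w.h.p.\ means with probability tending to
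$1$. We say that $Y_n\pto0$ \emph{on} an event $\mathcal E_n$ if
$Y_n\mathbf 1_{\mathcal E_n}\pto0$. The assumptions of \cite{JLW} for $G^*$ are
the following.
\begin{enumerate}
\item[(D1)] $n_\sT/n\to\alpha_\sT$ for each $\sT$, and $\alpha_\sS>0$.
\item[(D2)] $n_{\sS,k}/n_\sS\to p_k$, a probability distribution with mean
$\lambda\in(0,\infty)$.
\item[(D3)] $m_\sS/n_\sS\to\lambda$.
\item[(D4)] $m_\sT/n\to\mu_\sT<\infty$ for each $\sT$. We put
$\mu=\mu_\sS+\mu_\sI+\mu_\sR$.
\item[(D5)] $\max_{v\in\sI}d_v=o(n)$.
\item[(D6)] $p_1>0$ or $\rho>0$ or $\mu_\sR>0$.
\end{enumerate}
By (D1)--(D3) the degrees in $\sS$ are uniformly integrable, so
\begin{equation}\label{UI}
\text{any $o(n)$ vertices of $\sS$ have total degree $o(n)$.}
\end{equation}

We recall the multigraph result for comparison; our proofs do not rely on it. Let
$v_\sS(z)=\alpha_\sS\sum_kp_kz^k$, and consider the equation
\begin{equation}\label{volz}
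\dot\theta=\rho-(\beta+\rho)\theta+\beta\sigma_\sR
+\beta\sigma_\sS\,v_\sS'(\theta)/\mu_\sS .
\end{equation}
If $\mu_\sI>0$, then on $G^*$ we have $S_t/n\pto v_\sS(\theta_t)$ uniformly, where
$\theta$ solves \eqref{volz} with $\theta_0=1$ and $\sigma_\sT=\mu_\sT/\mu$
\cite[Theorem 2.6]{JLW}. If $\alpha_\sI=\mu_\sI=0$, the threshold for a large
outbreak is $\beta v_\sS''(1)>(\beta+\rho)\mu$, and a large outbreak follows the
same equation after a random time shift \cite[Theorem 2.9]{JLW}.

\subsection{Results}

Let $s_v$ and $i_v$ be the numbers of neighbours of $v$ in $\sS$ and in $\sI$.
The limit on $G$ depends on the deterministic quantities
\[
g_n(z)=\frac1n\sum_{v\in\sS}\E z^{s_v+i_v},\qquad
\sigma_n=\frac{\E e(\sS,\sS)}{\E e(\sS,\sS\cup\sI)},
\]
which Theorem~\ref{t:par} evaluates. We fix their limits by the following
condition.
\begin{enumerate}
\item[(E)] $g_n\to g$ on $[0,1]$, $\sigma_n\to\sigma$, and $g'(1)>0$.
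\end{enumerate}
This is no real restriction. Every subsequence has a further subsequence along
which either (E) holds or $g_n'(1)\to0$. In the second case only $\op(n)$
susceptibles have a neighbour that could infect them.

By uniform integrability, $g(1)=\alpha_\sS$ and $g_n'(1)\to g'(1)$. Hence under
(E) the limits $\sigma_\sT:=\lim\E e(\sS,\sT)/m_\sS$ exist, and
$\sigma=\sigma_\sS/(\sigma_\sS+\sigma_\sI)$. Define
\[
\psi(u)=(\beta+\rho)u-\rho-\beta\sigma\frac{g'(u)}{g'(1)},\qquad
\Rz=\frac{\beta}{\beta+\rho}\,\frac{g''(1)}{g'(1)}\in[0,\infty].
\]
The function $\psi$ is continuous and concave on $[0,1]$, with $\psi(0)\le0$ and
$\psi(1)=\beta(1-\sigma)$. For a bounded function $f$ on $\mathbb R$, let
\[
\cK f(t)=f(t)-\rho\int_{-\infty}^te^{-\rho(t-u)}f(u)\,du .
\]

\begin{theorem}\label{t:main}
Consider the epidemic on the simple graph $G$, and assume
\textup{(D1)--(D5)} and \textup{(E)}.
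\begin{enumerate}
\item[(a)] Suppose $\sigma<1$. Then $\psi$ has a unique zero $\Theta_\infty$ in
$[0,1)$. Let $\Theta_t=1$ for $t\le0$, and for $t>0$ define
$\Theta_t\in(\Theta_\infty,1)$ by $\int_{\Theta_t}^1du/\psi(u)=t$, so that
$\dot\Theta=-\psi(\Theta)$. Put
\[
\hat S_t=g(\Theta_t),\qquad
\hat I_t=\alpha_\sI e^{-\rho t}+\cK(\alpha_\sS-\hat S)(t),\qquad
\hat R_t=1-\hat S_t-\hat I_t.
\]
Then $(S_t,I_t,R_t)/n\pto(\hat S_t,\hat I_t,\hat R_t)$ uniformly on
$[0,\infty)$. In particular $S_\infty/n\pto g(\Theta_\infty)$.

\item[(b)] If $\sigma=1$, $\Rz\le1$ and $\psi\not\equiv0$, then
$n_\sS-S_\infty=\op(n)$.

\item[(c)] Suppose $\sigma=1$ and $\Rz>1$. Then $\psi$ has a unique zero
$\Theta_\infty$ in $[0,1)$. Fix $\Theta_0\in(\Theta_\infty,1)$, and let
$T_0=\inf\{t:S_t\le ng(\Theta_0)\}$. Define $\Theta_t$ by
$\int_{\Theta_t}^{\Theta_0}du/\psi(u)=t$, with $\Theta_t=1$ if
$t\le-\int_{\Theta_0}^1du/\psi(u)$.

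On $\{T_0=\infty\}$ we have $n_\sS-S_\infty=\op(n)$. On $\{T_0<\infty\}$ we have
$S_{T_0+t}/n\pto g(\Theta_t)$ uniformly on $\mathbb R$. If $\alpha_\sI=0$, the
same holds for $I$ and $R$, with limits given by the formulas in \textup{(a)}.
\end{enumerate}
\end{theorem}

The case $\psi\equiv0$, excluded in (b), is the case $\rho=0$ and
$g(z)=g_0+g_2z^2$. Its analogue is excluded in \cite{JLW} by (D6).

If $\Delta=o(n)$, Theorem~\ref{t:par} shows that
\begin{equation}\label{thin}
g(z)=v_\sS\bigl(\sigma_\sR+(1-\sigma_\sR)z\bigr).
\end{equation}
The substitution $\theta=\sigma_\sR+(1-\sigma_\sR)\Theta$ then turns
$\dot\Theta=-\psi(\Theta)$ into \eqref{volz}, and $g(\Theta)$ into
$v_\sS(\theta)$. The remaining question is whether $\sigma_\sT=\mu_\sT/\mu$. It
is decided by the following condition.
\begin{enumerate}
\item[(G0)] For every $\eps>0$, $\ \sum_{v:\,d_v>\eps\sqrt n}d_v=o(n)$.
\end{enumerate}
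This holds if all the degrees are uniformly integrable, and also if
$\Delta=o(\sqrt n)$.

\begin{theorem}\label{t:sharp}
Assume \textup{(D1)--(D6)}.
\begin{enumerate}
\item[(i)] If \textup{(G0)} holds, then so do \textup{(E)} and \eqref{thin}, with
$\sigma_\sT=\mu_\sT/\mu$ and $\psi\not\equiv0$. The limits of $S,I,R$, the
threshold and the probability of a large outbreak on $G$ are those found for
$G^*$ in \cite{JLW}.
\item[(ii)] If $\Delta=o(n)$ and \textup{(G0)} fails, then along some subsequence
$\lim\E e(\sS,\sS)/m_\sS<\mu_\sS/\mu$. If also $\mu_\sI>0$ and $p_0+p_1<1$, then
$S_t/n$ does not converge in probability, uniformly in $t$, to the limit for
$G^*$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
For $\ell\ge4$, take $\ell$ recovered vertices of degree $4\ell^2$ and $\ell^3$
vertices of degree $4$. One of the latter is infective and the rest are
susceptible. These degrees are realised by a bipartite graph, and (D1)--(D6) hold
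with $\mu_\sS=\mu_\sR=4$. If $\beta>2\rho$, then by \cite[Theorem 2.9]{JLW} a
large outbreak on $G^*$ has probability bounded away from zero.

The sets $\sR$ and $\sS\cup\sI$ have the same total degree, so they span the same
number of edges. In a simple graph this number is at most $\binom\ell2$. Hence on
$G$ only $O(n^{2/3})$ vertices can ever be infected.

If instead there are $\ell^2$ recovered vertices of degree $4\ell$, the constants
in (D1)--(D6) are unchanged and (G0) holds. So these constants do not determine
the behaviour on $G$.
\end{example}

Our last theorem drops (D3). Assume only (D1), (D2), $M=O(n)$ and
$\max_{v\in\sS\cup\sI}d_v=o(n)$. Choose $K_n\to\infty$ so slowly that
$\sS'=\{v\in\sS:d_v\le K_n\}$ has total degree $(\alpha_\sS\lambda+o(1))n$. Let
$B=\sS\setminus\sS'$, so that $|B|=o(n)$.

\begin{theorem}\label{t:noUI}
In this setting, suppose that \textup{(E)} holds for the partition
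$(\sS',\sI\cup B,\sR)$, and let $g$ and $\sigma$ refer to that partition.
Consider the epidemic started from $(\sS,\sI,\sR)$.
\begin{enumerate}
\item[(i)] If $\sigma=1$, then Theorem~\ref{t:main}\textup{(b),(c)} hold.
\item[(ii)] If $\sigma<1$, there is a stopping time $\tau\in[0,\infty]$ with
$n_\sS-S_\tau=o(n)$ such that, on $\{\tau<\infty\}$,
$S_{\tau+t}/n\pto g(\Theta_t)$ uniformly on $\mathbb R$, with $\Theta$ as in
Theorem~\ref{t:main}\textup{(a)}. If $\liminf\E e(\sS',\sI)/n>0$, then
$\tau\pto0$ and Theorem~\ref{t:main}\textup{(a)} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
We treat the three observable processes, and not the auxiliary half-edge counts
that also appear in the theorems of \cite{JLW}. We keep (D5), without which the
limit need not be deterministic \cite[Remark 2.8]{JLW}. Recovered vertices of
linear degree are allowed in Theorems~\ref{t:main} and~\ref{t:noUI}, but we do
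not claim that (G0) is necessary in their presence. The outbreak probability is
proved only under (D3).
\end{remark}

\section{A comparison model}\label{s:comp}

This section uses only $M=O(n)$. Call the vertices of $H=\{v:d_v>n^{1/4}\}$
\emph{hubs}, and let $L=V\setminus H$. Thus $|H|=O(n^{3/4})$. Given positive
weights $(x_h)_{h\in H}$ and $y$, construct a random multigraph $\hG$ by making
the following choices independently.
\begin{enumerate}
\item Two hubs $h\ne h'$ are joined with probability
$x_hx_{h'}/(1+x_hx_{h'})$.
\item Each $v\in L$ chooses its set $A_v\subseteq H$ of hub neighbours. A set $A$
with $j=d_v-|A|\ge0$ has probability proportional to
$(y^j/j!)\prod_{h\in A}x_h$.
\end{enumerate}
Then $v\in L$ has $j_v=d_v-|A_v|$ half-edges left. Pair these $J=\sum_vj_v$
half-edges uniformly, discarding one if $J$ is odd.

Let $\hat d_h$ be the degree of $h$ in $\hG$. The weights are \emph{balanced} if
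\begin{equation}\label{bal}
\E\hat d_h+n^{-3}\log x_h=d_h\quad(h\in H),\qquad y^2=1+\E J .
\end{equation}
Both expectations are explicit rational functions of the weights. The terms
$n^{-3}\log x_h$ and $1$ ensure that a solution exists even when some edges of
$G$ are forced.

Put $b_h=\log x_h$. The outcome $\omega$ of steps (1) and (2) has probability
\begin{equation}\label{omega}
P(\omega)=\cZ^{-1}\exp\Bigl(\sum_hb_h\hat d_h\Bigr)\frac{y^J}{\prod_vj_v!},
\end{equation}
where $\cZ$ is a normalising constant. We write $\Ent$ for Shannon entropy.

\begin{lemma}\label{l:bal}
Balanced weights exist. For large $n$ they satisfy $|\E\hat d_h-d_h|\le1$ for all
$h\in H$.
\end{lemma}

\begin{proof}
The map $(b,y)\mapsto\bigl((n^3(d_h-\E\hat d_h))_h,\sqrt{1+\E J}\bigr)$ is
continuous, and sends $[-n^4,n^4]^H\times[1,\sqrt{1+M}]$ into itself. Brouwer's
theorem gives a solution of \eqref{bal}.

For any solution, the logarithm of the last factor in \eqref{omega} is
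$O(n\log n)$. Let $\omega_0$ come from a graph with degrees $(d_v)$. Then
\[
\sum_hb_h(d_h-\E\hat d_h)+O(n\log n)
=\log P(\omega_0)-\E\log P(\omega)\le\Ent(\omega)\le n^2 .
\]
The sum equals $n^3\sum_h(d_h-\E\hat d_h)^2$, which proves the bound.
\end{proof}

From now on we fix balanced weights.

\begin{lemma}\label{l:bern}
Each $j_v$ is distributed as a sum of independent Bernoulli variables.
\end{lemma}

\begin{proof}
Up to a constant factor, $\E z^{j_v}$ is the polynomial
$\prod_h(1+x_h\frac d{du})\,u^{d_v}$ evaluated at $u=yz$. For a polynomial $f$ we
have $f+xf'=xe^{-u/x}(e^{u/x}f)'$. By Rolle's theorem, the operator
$1+x\frac d{du}$ therefore preserves the property of having only real zeros. So
$\E z^{j_v}$ is a product of linear factors with non-negative coefficients.
\end{proof}

We also need to correct small errors in the degrees. The next lemma is proved in
Appendix~\ref{a:repair}. Gishboliner \cite{Gish} proved a version for dense
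graphs.

\begin{lemma}\label{l:repair}
Let $\Gamma'$ be a simple graph on $V$ with degrees $(d'_v)$, and put
$D=\sum_v|d_v-d'_v|$. There is a simple graph $\Gamma$ with degrees $(d_v)$ that
differs from $\Gamma'$ in at most
\[
D/2+2\sqrt{(2M+D+2n)\,D\log(n+1)}
\]
edges.
\end{lemma}

\begin{theorem}\label{t:comp}
Uniformly over all sets $\mathcal E$ of simple graphs with degrees $(d_v)$,
\[
\P(G\in\mathcal E)\le e^{o(n)}\,\P(\hG\in\mathcal E)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $m(J)$ be the number of pairings of $J$ half-edges. It equals $(J-1)!!$ for
even $J$ and $J!!$ for odd $J$. Put $w(J)=m(J)/y^J$. Since $m(J)^2$ is within a
factor $J+1$ of $J!$,
\begin{equation}\label{w}
\frac{e^{-y^2}}{J+1}\le w(J)^2\le\frac{(J+1)\,J!}{y^{2J}} .
\end{equation}
At most $\prod_vj_v!$ pairings give the same multigraph. By \eqref{omega}, every
outcome $\Gamma$ therefore satisfies
\begin{equation}\label{prob}
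\P(\hG=\Gamma)\le\cZ^{-1}\exp\Bigl(\sum_hb_h\hat d_h(\Gamma)\Bigr)\Big/w(J(\Gamma)).
\end{equation}
Equality holds when $\Gamma$ is simple with degrees $(d_v)$. Let $\mathcal N$ be
the number of such graphs, and put $C=\cZ\exp(-\sum_hb_hd_h)$.

\emph{A lower bound for $\mathcal N$.} By \eqref{bal},
$\sum_hb_h(d_h-\E\hat d_h)\ge0$. Hence \eqref{w} and \eqref{prob} give
\begin{equation}\label{ent}
\Ent(\hG)\ge\log C-y^2/2-O(\log n).
\end{equation}
Since $j_v\le n^{1/4}$, the expected number of loops and pairs of parallel edges
in $\hG$ is $O(n^{1/2})$. Each $\hat d_h$ is a sum of independent indicators, so
by Lemma~\ref{l:bal},
\[
\E\sum_h|\hat d_h-d_h|\le\sum_h\bigl(1+\sqrt{d_h+1}\bigr)=O(n^{7/8}).
\]
Erase the loops and repeated edges, and apply Lemma~\ref{l:repair}. This maps
$\hG$ to a simple graph with degrees $(d_v)$. By Jensen's inequality, the
expected number of edges changed is $O(n^{15/16}\log^{1/2}n)$.

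The resulting graph and the list of changes determine $\hG$. Each change is
described by $O(\log n)$ bits, so $\Ent(\hG)\le\log\mathcal N+o(n)$. With
\eqref{ent}, this gives
\begin{equation}\label{Nlow}
\mathcal N\ge Ce^{-y^2/2-o(n)} .
\end{equation}

\emph{An upper bound for $|\mathcal E|$.} The equality case of \eqref{prob} and
the Cauchy--Schwarz inequality give
\[
|\mathcal E|=C\,\E\bigl[w(J);\,\hG\in\mathcal E\bigr]
\le C\,\bigl(\E w(J)^2\bigr)^{1/2}\,\P(\hG\in\mathcal E)^{1/2}.
\]
By Lemma~\ref{l:bern} and \eqref{bal}, $\E z^J\le e^{(z-1)(y^2-1)}$ for $z\ge0$.
Taking $z=j/y^2$ yields $\P(J=j)\le e^{1-y^2}(ey^2/j)^j$, with $0^0=1$. Now
\eqref{w}, Stirling's formula and $J\le M$ give
$\E w(J)^2\le n^{O(1)}e^{-y^2}$. Divide by \eqref{Nlow}.
\end{proof}

\section{The neighbours of a susceptible vertex}\label{s:par}

In this section and the next, (D4) is used only through $M=O(n)$. For each class
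$\sT$, put
\[
J_\sT=\sum_{v\in L\cap\sT}j_v,\qquad y_\sT=y\,\frac{\E J_\sT}{\E J},\qquad
W_\sT=y_\sT+\sum_{h\in H\cap\sT}x_h,
\]
and let $W=W_\sS+W_\sI+W_\sR$.

An \emph{ideal $k$-neighbourhood} is obtained as follows. Draw $k$ independent
labels from $H\cup\{\sS,\sI,\sR\}$, with probabilities $x_h/W$ and $y_\sT/W$, and
condition on no hub being drawn twice. The \emph{type} of a hub is its class, and
the type of the label $\sT$ is $\sT$. Let $s^{(k)}$ and $i^{(k)}$ be the numbers
of labels of types $\sS$ and $\sI$. If $v\in L$ has degree $k$, the set of hubs
drawn has the law of $A_v$. Given this set, the other labels are independent with
law $(y_\sT/y)_\sT$.

\begin{theorem}\label{t:par}
Assume \textup{(D1)--(D5)} and \textup{(E)}.
\begin{enumerate}
\item[(i)] $g(z)=\lim\alpha_\sS\sum_kp_k\E z^{s^{(k)}+i^{(k)}}$ and
$\sigma=\lim W_\sS/(W_\sS+W_\sI)$.
\item[(ii)] For all $j,i\ge0$, the number of $v\in\sS$ with $(s_v,i_v)=(j,i)$,
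divided by $n$, converges in probability to the coefficient of $z^jw^i$ in
$g(\sigma z+(1-\sigma)w)$. Consequently $e(\sS,\sT)/n\pto\mu_\sS\sigma_\sT$.
\item[(iii)] If $\Delta=o(n)$, then $\sigma_\sT=\lim W_\sT/W$ and \eqref{thin}
holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $k,j,i$. Let $Y$ count the $v\in\sS$ with $(d_v,s_v,i_v)=(k,j,i)$, and put
$\bar Y=n_{\sS,k}\P(s^{(k)}=j,\,i^{(k)}=i)$. We first show that in $G$,
\begin{equation}\label{conc}
Y=\bar Y+\op(n).
\end{equation}
By Theorem~\ref{t:comp}, it suffices to show for each $\eps>0$ that
$|Y-\bar Y|>\eps n$ has exponentially small probability in $\hG$. There we count
neighbours with multiplicity.

Take $\delta>0$ much smaller than $\eps$. The following two statements fail with
exponentially small probability, by Lemma~\ref{l:bern} and Chernoff's bound.
First, each $J_\sT$ is within $\delta^2n$ of its mean. Second, for each value of
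the triple $(|A_v\cap\sT|)_\sT$, the number of $v\in\sS$ of degree $k$ with that
value is within $\delta n$ of its mean. Condition on sets $A_v$ for which both
statements hold.

If $\E J\le\delta n$, the vertices with $j_v>0$ contribute $O(\delta n)$ to both
$Y$ and $\bar Y$. Otherwise $J_\sT/J=y_\sT/y+O(\delta)$. The types of the
partners of the $j_v\le k$ half-edges of $v$ are then within total variation
distance $O(\delta)$ of independent samples from $(y_\sT/y)_\sT$. In both cases
the conditional mean of $Y$ is $\bar Y+O(\delta n)$.

A function of a uniform pairing of $2m$ points that changes by at most $a$ under
a switching deviates from its mean by $t$ or more with probability at most
$2e^{-t^2/(4a^2m)}$; see \cite[Section 2]{BR}. This applies to $Y$ with $a=4$,
after adding a dummy point if $J$ is odd. So \eqref{conc} holds. Taking
expectations and summing over $k$ gives the formula for $g$.

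Now condition an ideal neighbourhood on having exactly $r\ge1$ labels of type
$\sS$ or $\sI$. These are $r$ independent draws from such labels, conditioned on
having no repeated hub. Fix $h\in H\setminus\sR$, and put
$a_h=x_h/(W_\sS+W_\sI)$. Let $Q_r$ be the probability that $r$ unconditioned
draws avoid $h$ and repeat no hub. Since $Q_r\le(1-a_h)Q_{r-1}$, the conditional
probability that $h$ is drawn is
\[
\frac{ra_hQ_{r-1}}{ra_hQ_{r-1}+Q_r}\ge a_h .
\]
As $g(0)<g(1)$, summing over $v\in\sS\cap L$ gives
$d_h+1\ge\E\hat d_h\ge cna_h$ for a constant $c>0$. By (D5) and \eqref{UI},
$\max_{h\in H\setminus\sR}a_h\to0$.

For fixed $r$, the probability of a repeated hub is at most $r^2\max_ha_h=o(1)$.
Thus the number of labels of type $\sS$ is asymptotically binomial with
parameters $r$ and $W_\sS/(W_\sS+W_\sI)$. Together with \eqref{conc} and uniform
integrability, this proves (i) and (ii).

The same argument applied to all $k$ labels gives
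\begin{equation}\label{xh}
x_h/W=O(d_h/n)\qquad(h\in H).
\end{equation}
If $\Delta=o(n)$, the $k$ labels are therefore asymptotically independent, and
(iii) follows.
\end{proof}

\section{The course of the epidemic: proof of Theorem~\ref{t:main}}\label{s:lln}

Label the half-edges at each vertex in a uniformly random order. A uniform simple
graph then becomes a uniform simple pairing. The following estimate is of a
standard kind; Gao and Ohapkin \cite{GO} give closely related bounds.

\begin{lemma}\label{l:switch}
Consider a uniform simple pairing with given degrees. Suppose that every closed
neighbourhood has total degree at most $\Lambda$. Condition on some of the pairs,
leaving $X$ free half-edges. For each free half-edge $a$ and each set $F$ of free
half-edges,
\[
\bigl|\P(\text{the partner of $a$ is in $F$})-|F|/X\bigr|\le2\Lambda/X .
\]
\end{lemma}

\begin{proof}
Take a completion in which $a$ is paired with $b$. Choose $c\in F$, with partner
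$c'$, and replace the pairs $ab,cc'$ by $ac,bc'$. The result is a simple
completion unless $c$ lies in the closed neighbourhood of the vertex of $a$, or
$c'$ lies in that of the vertex of $b$. So at least $|F|-2\Lambda$ choices are
allowed.

In the result, the partner of $a$ is in $F$. Each completion arises at most $X$
times, since $b$ determines the original. This gives the lower bound, and the
complement of $F$ gives the upper bound.
\end{proof}

Given the edges of $G$ that are not inside $\sS$, the induced graph $G[\sS]$ is
uniform with degrees $(s_v)$. By \eqref{UI} we may take $\Lambda=o(n)$ for it. We
regard the initial infectives as an outside source of infection for $\sS$.

The probability that an initial infective has not transmitted along a given edge
by time $t$ is
\[
\varphi_t=\frac{\rho+\beta e^{-(\beta+\rho)t}}{\beta+\rho},
\qquad\text{so that}\qquad\dot\varphi=\rho-(\beta+\rho)\varphi .
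\]
Define $c_j(t)$ by $\sum_jc_j(t)z^j=g(\sigma z+(1-\sigma)\varphi_t)$. Let
$E_v\in(0,\infty]$ be the first time at which a vertex of $\sI$ transmits to
$v\in\sS$. Then, for each $j$,
\begin{equation}\label{force}
\sup_{t\ge0}\bigl|n^{-1}\#\{v\in\sS:s_v=j,\ E_v>t\}-c_j(t)\bigr|\pto0 .
\end{equation}
Indeed, given $G$, the event $\{E_v>t\}$ has probability $\varphi_t^{i_v}$. Two
such events are independent unless the vertices have a common neighbour in $\sI$.
By (D5), a vertex of bounded degree has such a common neighbour with only $o(n)$
vertices. Chebyshev's inequality and Theorem~\ref{t:par}(ii) give convergence for
each $t$, and likewise for the events $\{E_v=\infty\}$. Monotonicity and the
continuity of $c_j$ on $[0,\infty]$ make the convergence uniform.

The next proposition allows an exceptional set, which is needed only in
Section~\ref{s:noUI}.

\begin{proposition}\label{p:ode}
Consider an epidemic on $G[\sS]$ with additional infections from outside. Suppose
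that the degrees $s_v$, times $E_v$ satisfying \eqref{force}, and an exceptional
set of $\op(n)$ vertices are known at time $0$, and that $G[\sS]$ is
conditionally uniform. Each $v$ is infected at time $E_v$ if it is still
susceptible. Exceptional vertices may also be infected at other times, depending
on the past and on independent randomness.

Then there is a non-increasing, absolutely continuous process
$\Theta^n_t\in[0,1]$, with $\Theta^n_0=1$, such that
\begin{equation}\label{ode}
\sup_{t\ge0}|S_t/n-g(\Theta^n_t)|\pto0,\qquad
\operatorname*{ess\,sup}_{t\ge0}|\dot\Theta^n_t+\psi(\Theta^n_t)|\pto0 .
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma=0$, all but $\op(n)$ vertices have $s_v=0$, and $\Theta^n=\varphi$
works. So assume $\kappa:=\sigma g'(1)>0$.

We reveal $G[\sS]$ as the epidemic spreads. Each free half-edge at an infective
vertex rings at rate $\beta$. Its partner is then revealed, and the vertex of the
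partner becomes infective if it was susceptible. At all times the unrevealed
pairing is a uniform simple completion.

Let $X_t$ be the number of free half-edges. Let $X^S_t,X^I_t,X^R_t$ count those
at vertices that are currently susceptible, infective and recovered. Then
$X_0=\kappa n+\op(n)$ and $X^R_0=0$. Put
\[
\pi_t=\beta X^I_t/X_t\quad(0/0:=0),\qquad
\vartheta_t=\exp\Bigl(-\int_0^t\pi_u\,du\Bigr),\qquad
\Theta^n_t=\sigma\vartheta_t+(1-\sigma)\varphi_t .
\]
The integral here is the time change of \cite{JLW}. By Lemma~\ref{l:switch}, a
partner is found in a set $F$ of free half-edges at rate $\pi_t(|F|+O(\Lambda))$.

Fix $\delta\in(0,1)$, and stop at $\tau=\inf\{t:\vartheta_t\le\delta\}$, so that
$\int_0^\tau\pi_u\,du\le\log(1/\delta)$. Suppose that a jump process $Y$ has
drift $\pi_t(U_t-jY_t+O(\Lambda))$, and that the sum of its squared jumps is at
most $o(n^2)$. The product rule and Doob's inequality give, uniformly up to time
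$\tau$,
\begin{equation}\label{mart}
Y_t\vartheta_t^{-j}=Y_0+\int_0^t\pi_uU_u\vartheta_u^{-j}\,du+\op(n).
\end{equation}

For $Y=X$ we have $j=2$ and $U=0$. For $Y=X^R$ we have $j=1$ and
$U=(\rho/\beta)X$, and the squared jumps sum to at most
$M+\sum_vs_v^2=o(n^2)$. Hence
\begin{equation}\label{XXR}
X_t/n=\kappa\vartheta_t^2+\op(1),\qquad
X^R_t/n=\kappa(\rho/\beta)\vartheta_t(1-\vartheta_t)+\op(1).
\end{equation}

Next fix $j$ and $\eps>0$. Choose $0=t_0<\dots<t_r=\infty$ so that $c_j$ varies
by at most $\eps$ on each $[t_{a-1},t_a]$. Let $Y_t$ count the susceptible,
non-exceptional vertices with $s_v=j$ and $E_v\ge t_a$. Before time $t_a$ its
drift is $\pi_t(-jY_t+O(\Lambda))$. So
$Y_t=nc_j(t_a)\vartheta_t^j+\op(n)$ by \eqref{force} and \eqref{mart}.

On $[t_{a-1},t_a)$, $Y_t$ differs from the number of all susceptibles with
$s_v=j$ by at most $\eps n+\op(n)$. That number is therefore
$nc_j(t)\vartheta_t^j+\op(n)$, uniformly up to $\tau$. Summing over $j$ and using
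uniform integrability,
\begin{equation}\label{XS}
S_t/n=g(\Theta^n_t)+\op(1),\qquad
X^S_t/n=\sigma\vartheta_tg'(\Theta^n_t)+\op(1).
\end{equation}

Since $\dot\vartheta=-\beta\vartheta(1-X^S/X-X^R/X)$, \eqref{XXR} and \eqref{XS}
give
\begin{equation}\label{vth}
\dot\vartheta_t=\rho-(\beta+\rho)\vartheta_t
+\beta g'(\Theta^n_t)/g'(1)+\op(1).
\end{equation}
Combining this with the equation for $\varphi$ proves \eqref{ode} up to time
$\tau$.

If $\rho>0$, take $\delta<\rho/(\beta+\rho)$. Then $\tau=\infty$ w.h.p., since
otherwise \eqref{vth} would make $\dot\vartheta$ positive just before $\tau$.

If $\rho=0$, then $\vartheta_t\ge e^{-\beta t}=\varphi_t$. So
$\Theta^n_\tau\le\delta$ when $\tau<\infty$, and we keep $\Theta^n$ constant
after $\tau$. Since $\Theta^n$ is non-increasing, \eqref{ode} before $\tau$ gives
$-\op(1)\le\psi(\Theta^n_\tau)\le\beta\delta$. Non-exceptional vertices with
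$s_v=0$ and $E_v=\infty$ are never infected. Hence, for $t\ge\tau$,
\[
g(0)-\op(1)\le S_t/n\le g(\delta)+\op(1).
\]
Letting $\delta\to0$ sufficiently slowly completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Two facts follow from \eqref{ode} and the monotonicity of $\Theta^n$.
\begin{enumerate}
\item[(F1)] If $u<1$ and $\psi(u)<0$, then w.h.p.\ $\Theta^n$ never reaches $u$.
\item[(F2)] Suppose that $\psi>0$ on $[u_1,u_2]$. On the event that $\Theta^n$
reaches $u_2$, it reaches each $u\in[u_1,u_2]$ after a further time
$\int_u^{u_2}dz/\psi(z)+\op(1)$, uniformly in $u$.
\end{enumerate}
When $\sigma=1$ we have $\psi(1)=0$ and $\psi'(1-)=(\beta+\rho)(1-\Rz)$. Thus in
cases (a) and (c), $\psi$ is positive just below $1$. By concavity it has a
unique zero $\Theta_\infty$ in $[0,1)$. It is negative below this zero and
positive on $(\Theta_\infty,1)$. Since $\psi$ is smooth near $\Theta_\infty$, the
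integral of $1/\psi$ diverges there, and $\Theta_t$ is well defined.

In case (a), apply (F2) with $u_2=1$ and $u_1$ slightly above $\Theta_\infty$. If
$\Theta_\infty>0$, also apply (F1) slightly below $\Theta_\infty$. Monotonicity
then gives $\Theta^n_t\pto\Theta_t$ uniformly.

In case (b), concavity gives $\psi\le0$. A zero in $[0,1)$ would make $\psi$
vanish on an interval, and hence identically, by analyticity. So (F1) gives
$\inf_t\Theta^n_t\pto1$.

In case (c), (F2) shows that w.h.p., if $\Theta^n$ reaches a fixed $u_2<1$, then
it goes on past $\Theta_0$. This proves the assertion on $\{T_0=\infty\}$. On
$\{T_0<\infty\}$ we have $\Theta^n_{T_0}\pto\Theta_0$, because $g$ is strictly
increasing. Apply (F2) on compact subintervals of $(\Theta_\infty,1)$, and use
(F1) and monotonicity outside them. This gives $\Theta^n_{T_0+t}\pto\Theta_t$
uniformly on $\mathbb R$, where $\Theta^n_t=1$ for $t<0$.

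By \eqref{ode}, all the assertions about $S$ follow. Finally,
$R_t-n_\sR-\rho\int_0^tI_u\,du$ is a martingale with at most $n$ jumps, each of
size $1$. Its supremum norm is therefore $\op(n)$. Substituting $R=n-S-I$ and
solving the resulting linear equation for $I$ gives, uniformly for $t\ge0$,
\begin{equation}\label{I}
I_t=n_\sI e^{-\rho t}+\cK(n_\sS-S)(t)+\op(n).
\end{equation}
The operator $\cK$ commutes with time shifts and has norm at most $2$ for the
supremum norm. The assertions about $I$ and $R$ follow.
\end{proof}

\section{The probability of a large outbreak}\label{s:out}

Let $\zeta$ be an infectious period, so $\zeta$ is exponential with rate $\rho$,
or infinite if $\rho=0$. Put $U=1-e^{-\beta\zeta}$. A vertex with $k$ available
edges transmits along a number of them with generating function
$\gamma_k(z)=\E(1-U+Uz)^k$.

Let $\xi$ have generating function $\E g'(1-U+Uz)/g'(1)$, so that $\E\xi=\Rz$.
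Let $q$ be the extinction probability of the Galton--Watson process with
offspring distribution $\xi$. Write $\tilde d_v=s_v+i_v$.

\begin{theorem}\label{t:out}
Assume \textup{(D1)--(D5)}, \textup{(E)}, $\mu_\sI=0$ and $\Rz>1$. Then
$\sigma=1$, and
\begin{equation}\label{out1}
\P(T_0=\infty)=\E\prod_{v\in\sI}\gamma_{\tilde d_v}(q)+o(1).
\end{equation}
If $\Delta=o(n)$, then
\begin{equation}\label{out2}
\P(T_0=\infty)=\prod_{v\in\sI}\gamma_{d_v}(\sigma_\sR+\sigma_\sS q)+o(1).
\end{equation}
In that case a large outbreak has probability bounded away from zero if
$m_\sI\ge1$, and occurs w.h.p.\ if $m_\sI\to\infty$.
\end{theorem}

\begin{proof}
Since $e(\sS,\sI)\le m_\sI=o(n)$, we have $\sigma=1$. Condition on the edges
meeting $\sR$. Then $G[\sS\cup\sI]$ is uniform with degrees $(\tilde d_v)$. These
are uniformly integrable, so Lemma~\ref{l:switch} applies with $\Lambda=o(n)$.

Give each vertex an infectious period, and each half-edge an exponential clock of
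rate $\beta$. Call a half-edge \emph{open} if its clock is shorter than the
period of its vertex. Initially the vertices of $\sI$ are \emph{reached}. At each
step, reveal the partner of a free open half-edge at a reached vertex, and
declare the vertex of the partner reached. Let $Z_k$ count the free open
half-edges at reached vertices after $k$ steps. When $Z_k=0$, the reached
vertices are exactly those that are ever infective.

In the first $\eps n$ steps, the reached vertices carry at most $\eta n$
half-edges, where $\eta\to0$ as $\eps\to0$. By Lemma~\ref{l:switch} and
Theorem~\ref{t:par}(ii), the conditional law of $Z_{k+1}-Z_k$ is within total
variation distance $O(\eta)+\op(1)$ of the law of $\xi-1$. For bounded $k$ the
distance is $\op(1)$. The increments are always at least $-2$.

Since $\E\xi>1$, for small fixed $\eps$ the first $\eps n$ steps of $Z$ dominate
a fixed random walk with positive drift. Given $\delta>0$, choose $N$ so large
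that $q^N<\delta$, and that this walk, started at $N$, reaches $(-\infty,0]$ with
probability less than $\delta$.

A walk with increments $\xi-1$, started at $Z_0<N$, hits $0$ with probability
$q^{Z_0}$. Within a number of steps depending only on $\delta$ and $N$, it leaves
$(0,N)$ with probability at least $1-\delta$. We can couple it with $Z$ w.h.p.\
for that many steps. As $\delta$ is arbitrary, $Z$ hits $0$ within $\eps n$ steps
with probability $\E q^{Z_0}+o(1)$. Here $\E q^{Z_0}$ is the expectation in
\eqref{out1}.

If $Z$ hits $0$ within $\eps n$ steps and $\eps$ is small, then $T_0=\infty$.
Otherwise \eqref{UI} and $m_\sI=o(n)$ show that a linear number of susceptibles
is infected. Then $T_0<\infty$ w.h.p.\ by Theorem~\ref{t:main}(c). This proves
\eqref{out1}.

Now let $\Delta=o(n)$, and fix a half-edge $a$ at a vertex $u\in\sI$. Write
$a\to\sT$ if its partner lies in $\sT$. For $\sT\in\{\sI,\sR\}$, consider the
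switching that replaces pairs $ab,cc'$ by $ac,bc'$, where $b$ lies in $\sT$ and
$c,c'$ lie in $\sS$. By \eqref{UI}, a pairing with $a\to\sT$ admits
$e(\sS,\sS)-o(n)$ such switchings. A pairing with $a\to\sS$ admits at most
$e(\sS,\sT)$ inverse switchings. For $\sT=\sR$ it admits at least
$e(\sS,\sR)-d_u\Delta-o(n)$ of them.

Taking $\sT=\sI$ shows that $\P(a\to\sI)=o(1)$. For $\sT=\sR$, the switching does
not change the partners of the other half-edges in $\sI$. For any event
$\mathcal A$ determined by those partners, Theorem~\ref{t:par}(ii) gives
\[
\sigma_\sS\P(\mathcal A,\,a\to\sR)\le\sigma_\sR\P(\mathcal A,\,a\to\sS)+o(1),
\]
with equality if $d_u$ is bounded. As $\sigma_\sS+\sigma_\sR=1$, it follows that
$\P(\mathcal A,\,a\to\sS)\ge\sigma_\sS\P(\mathcal A)-o(1)$, again with equality if
$d_u$ is bounded.

By passing to subsequences, we may assume that $m_\sI$ is bounded or tends to
infinity. In the first case the $\tilde d_v$, $v\in\sI$, are asymptotically
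independent and binomial with parameters $d_v$ and $\sigma_\sS$. So \eqref{out1}
gives \eqref{out2}. In the second case $\sum_{v\in\sI}\tilde d_v\to\infty$ in
probability. For $z<1$, $\gamma_k(z)$ decreases to $0$ in $k$, and
$\gamma_1(z)<1$. Hence both sides of \eqref{out2} tend to $0$. The last assertion
follows from these properties of $\gamma_k$ too.
\end{proof}

\section{When the multigraph limit is correct: proof of
Theorem~\ref{t:sharp}}\label{s:sharp}

\subsection{Sufficiency}
Condition (G0) implies $\Delta=o(n)$. Fix a class $\sT$. Take ordered edges
$(a,b)\in\sS\times\sS$ and $(u,w)\in\sT\times V$, and replace them by $au$ and
$bw$. This is allowed when $a\notin N[u]$ and $b\notin N[w]$. By \eqref{UI},
there are $e(\sS,\sS)m_\sT-o(n^2)$ allowed choices.

The inverse operation starts from ordered edges $(a,u)\in\sS\times\sT$ and
$(b,w)\in\sS\times V$. It is allowed when $a\notin N[b]$ and $u\notin N[w]$. Of
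the $e(\sS,\sT)m_\sS$ choices, the first condition excludes $o(n^2)$. The second
excludes at most
\[
\sum_u\sum_{w\in N[u]}s_us_w\le2M\sum_{u:\,d_u>\eps\sqrt n}d_u+\eps^2n(M+n)
\]
for every $\eps>0$, and hence $o(n^2)$ by (G0). Therefore
\[
m_\sT\E e(\sS,\sS)=m_\sS\E e(\sS,\sT)+o(n^2).
\]
Summing over $\sT$ and substituting back gives
$\E e(\sS,\sT)/m_\sS\to\mu_\sT/\mu$.

By Theorem~\ref{t:par}(iii), every subsequential limit of $g_n$ is given by
\eqref{thin}. So (E) holds, and (D6) gives $\psi(0)<0$. Equation \eqref{volz} now
has the coefficients of \cite{JLW}. Formula \eqref{I} amounts to their equation
$d\hat I/dt=-d\hat S/dt-\rho\hat I$.

If $\mu_\sI=0$, then $\Rz=\beta v_\sS''(1)/((\beta+\rho)\mu)$. When $\Rz>1$, the
number $q_*=\sigma_\sR+\sigma_\sS q$ is the root in $[0,1)$ of
\[
\mu q_*=\mu_\sR+\alpha_\sS\sum_kkp_k\gamma_{k-1}(q_*).
\]
Thus \eqref{out2} is the formula of \cite[Theorem 5.3]{JLW}. This proves (i).

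\subsection{Necessity}
Pass to a subsequence along which the set $H'=\{h:d_h>\eps\sqrt n\}$ has total
degree at least $\delta n$, for some fixed $\eps,\delta>0$. We may also suppose
that $g_n$ and the ratios $\E e(\sS,\sT)/m_\sS$ converge, the latter to
$\sigma_\sT$. We claim that $\sigma_\sS<\mu_\sS/\mu$. We may assume
$\sigma_\sS>0$, so that (E) holds.

By \eqref{xh} and \eqref{UI}, $\sum_{h\in H\cap\sS}x_h=o(W)$. So
Theorem~\ref{t:par}(iii) gives $y_\sS/W\to\sigma_\sS$, and $y/W$ is bounded away
from zero. The labels of an ideal neighbourhood are asymptotically independent,
so $\E J_\sS=m_\sS y/W+o(n)$. Thus $\E J=y^2-1$ is of order $n$, and
\[
y_\sS=y\,\frac{\E J_\sS}{\E J}\sim\frac{m_\sS}{W}.
\]
Consequently
\begin{equation}\label{W2}
W^2/n\to\mu_\sS/\sigma_\sS .
\end{equation}

Adding $h$ to a set $A\not\ni h$ multiplies its weight in step (2) by
$x_h(d_v-|A|)/y$. Hence $\P(h\in A_v)\le x_h\E j_v/y$, and
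$\sum_v\P(h\in A_v)\le x_hy$. Adding up the expected degrees in $\hG$ and using
Lemma~\ref{l:bal}, we obtain
\begin{equation}\label{def}
M-o(n)\le\sum_{h,h'\in H}\frac{x_hx_{h'}}{1+x_hx_{h'}}+2y\sum_{h\in H}x_h+y^2
=W^2-\sum_{h,h'\in H}\frac{(x_hx_{h'})^2}{1+x_hx_{h'}} .
\end{equation}
Similarly $d_h-1\le\E\hat d_h\le x_hW$. By \eqref{W2}, there is therefore a
constant $c>0$ such that $x_h\ge c$ for $h\in H'$ and
$\sum_{h\in H'}x_h\ge c\sqrt n$. The last sum in \eqref{def} is then at least
$c^4n/(1+c^2)$. So $\mu<\mu_\sS/\sigma_\sS$, as claimed.

Now let $\mu_\sI>0$ and $p_0+p_1<1$. Suppose that $S_t/n\pto v_\sS(\theta_t)$
uniformly, where $\theta$ is the solution for $G^*$. This solution is not
constant, so $\sigma_\sR<1$ and (E) holds along our subsequence.

By \eqref{ode} and \eqref{thin}, $\sigma_\sR+(1-\sigma_\sR)\Theta^n$ converges
uniformly to $\theta$. Hence $\theta$ also solves \eqref{volz} with the present
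values $\sigma_\sT$. Subtracting the two equations gives
\[
\sigma_\sR-\mu_\sR/\mu+(\sigma_\sS/\mu_\sS-1/\mu)\,v_\sS'(\theta_t)=0
\qquad(t\ge0).
\]
Since $v_\sS'$ is strictly increasing, this forces $\sigma_\sS=\mu_\sS/\mu$, a
contradiction. \qed

\section{No uniform integrability assumption: proof of
Theorem~\ref{t:noUI}}\label{s:noUI}

Theorem~\ref{t:par} applies to the partition $(\sS',\sI\cup B,\sR)$. If
$\sigma=1$, only $\op(n)$ vertices of $\sS'$ have a neighbour in $\sI\cup B$.
Declare them exceptional, and apply Proposition~\ref{p:ode} to $\sS'$ with all
$E_v=\infty$. Since $|B|=o(n)$, \eqref{ode} holds for the whole epidemic. Part
(i) follows as in Section~\ref{s:lln}.

Suppose now that $\sigma<1$. We show that nearly all of $B$, weighted by its
edges to $\sS'$, is infected by the time the epidemic becomes macroscopic.

Let $\mathcal H_t$ be generated by the states of all vertices up to time $t$,
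together with the subgraph induced by the vertices that are not susceptible at
time $t$. This subgraph and the degrees determine two things: the number of
infective neighbours of each vertex at its infection time, and the number of
infective--susceptible edges at each time up to $t$. They therefore determine the
likelihood of the history. So, given $\mathcal H_t$, the graph $G$ is uniform
among those with this induced subgraph. The same holds at the time $\tau_\delta$
when the number of infections first reaches $\delta n$.

Fix $\delta>0$ and an integer $K$. Choose $k$ so that fewer than $\delta n/2$
vertices of $\sS$ have degree greater than $k$. Let
$\Delta'=\max_{v\in\sS\cup\sI}d_v=o(n)$, and fix $h\in B$. At time $t$, we use
the following notation.
\begin{itemize}
\item $Y_t$ is the number of edges from infective vertices to susceptible
vertices of degree at most $k$.
\item $Y^h_t$ is the number of infective neighbours of $h$ if $h$ is susceptible,
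and is $0$ otherwise.
\item $\mathcal G_t$ is the event that $h$ is susceptible and has more than $K+k$
susceptible neighbours in $\sS'$.
\end{itemize}

On $\mathcal G_t$, choose an edge $uv$ counted by $Y_t$ whose infective end $u$
is not adjacent to $h$. There are at least $Y_t-\Delta'Y^h_t$ choices. Choose a
susceptible neighbour $w\in\sS'\setminus N[v]$ of $h$, in at least $K$ ways.
Replace $uv,hw$ by $uh,vw$. This preserves the induced subgraph above. Any graph
arises at most $MY^h_t$ times, with $Y^h_t$ computed in that graph. Hence
\[
K\,\E[Y_t;\mathcal G_t]\le(M+K\Delta')\,\E Y^h_t .
\]

Multiply by $\beta$ and integrate over $t$. The integral of $\beta\E Y^h_t$ is
the probability that $h$ is infected, so it is at most $1$. The integral of
$\beta\E[Y_t;\mathcal G_t]$ is the expected number of vertices of degree at most
$k$ that are infected while $\mathcal G_t$ holds. The events $\mathcal G_t$
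decrease with $t$, so
\[
\P(\tau_\delta<\infty,\ \mathcal G_{\tau_\delta})
\le\frac{2(M+K\Delta')}{K\delta n}.
\]

On $\{\tau_\delta<\infty\}$, count the edges between $B$ and $\sS'$ whose ends
are both susceptible at time $\tau_\delta$. The expectation of this count is at
most $(K+k)|B|+2M(M+K\Delta')/(K\delta n)$. As $K$ is arbitrary, it is $o(n)$.
This remains true for $\tau=\tau_{\delta_n}$ if $\delta_n\to0$ slowly enough.

Next count the edges from vertices that recovered during $[0,\tau]$ to vertices
still susceptible at $\tau$. An infective--susceptible edge transmits at rate
$\beta$, and its infective end recovers at rate $\rho$. So the expectation of
this count is at most $(\rho/\beta)(\delta_nn+1)=o(n)$.

On $\{\tau<\infty\}$, let $\sS''$ be the set of vertices of $\sS'$ that are
susceptible at $\tau$. By \eqref{UI} for $\sS'$ and the two counts above, all but
$\op(n)$ vertices $v\in\sS''$ have the following properties. All neighbours of
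$v$ in $\sS'$ lie in $\sS''$, and its infective neighbours at time $\tau$ are
exactly its neighbours in $\sI\cup B$.

Restart the epidemic at $\tau$. Given $\mathcal H_\tau$ and the edges not inside
$\sS''$, the graph $G[\sS'']$ is uniform. Let $E_v$ be the further time until a
vertex that is infective at $\tau$ transmits to $v$. The clocks are memoryless
and $\Delta'=o(n)$, so the proof of \eqref{force} applies again. Declare
exceptional the $\op(n)$ vertices of $\sS''$ with a susceptible neighbour in $B$.
Proposition~\ref{p:ode} and the proof of Theorem~\ref{t:main}(a) now give
$S_{\tau+t}/n\pto g(\Theta_t)$ uniformly for $t\ge0$. For $t<0$ this follows from
$n_\sS-S_\tau=o(n)$.

Finally, suppose that $\liminf\E e(\sS',\sI)/n>0$. Apply Theorem~\ref{t:par}(ii)
and \eqref{force} to the partition $(\sS',\sI,\sR\cup B)$, along subsequences.
For each $\eps>0$, w.h.p.\ a linear number of vertices is infected by time
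$\eps$. So $\tau\pto0$. The uniform continuity of $g(\Theta_t)$ and \eqref{I}
give Theorem~\ref{t:main}(a). \qed

\appendix

\section{Repairing a degree sequence}\label{a:repair}

\begin{proof}[Proof of Lemma~\ref{l:repair}]
Choose $\Gamma$ with degrees $(d_v)$ as close as possible to $\Gamma'$. Colour
the edges of $\Gamma\setminus\Gamma'$ red and those of $\Gamma'\setminus\Gamma$
blue. There is no closed alternating trail, since exchanging its red and blue
edges in $\Gamma$ would preserve the degrees and reduce the distance.

At each vertex $v$, match red edges with blue edges until $|d_v-d'_v|$ edges of
one colour remain. This splits the coloured edges into $D/2$ alternating trails.
Orient each trail.

Form a digraph on $V\times\{0,1\}$ with one arc for each coloured edge. A red
edge $u\to v$ gives the arc $(u,0)\to(v,1)$, and a blue edge $u\to v$ gives the
arc $(u,1)\to(v,0)$. Directed paths correspond to alternating trails. So the
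digraph is acyclic, and its arcs are partitioned into $D/2$ directed paths.

For a node $p$, let $f(p)$ be one plus the number of nodes $(b,1)\ne p$ reachable
from $p$. Then $1\le f\le n+1$, and $f$ is non-increasing along arcs. We claim
that
\begin{equation}\label{f}
f(a,0)\le d_a+d'_a+2 .
\end{equation}
Suppose that $(b,1)$ is reachable from $(a,0)$, where $b\ne a$ and $ab$ is in
neither graph. The path has at least three arcs, and begins and ends with red
edges. Delete its red edges from $\Gamma$, and add its blue edges and the edge
$ab$. This preserves the degrees and reduces the distance, which is impossible.
So every such $b$ is equal to $a$ or adjacent to $a$ in one of the graphs,
proving \eqref{f}.

List the out-neighbours $(b_1,1),\dots,(b_{r_a},1)$ of $(a,0)$ in a topological
order. The node $(b_i,1)$ cannot reach any earlier one, so
$f(b_i,1)\le f(a,0)-i$. Thus $\log f$ drops by at least $i/f(a,0)$ along the
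$i$th arc. Along each of the $D/2$ paths it drops by at most $\log(n+1)$ in
total. Hence
\[
\sum_a\frac{r_a^2}{f(a,0)}\le D\log(n+1).
\]
By \eqref{f} and the Cauchy--Schwarz inequality, the number $\sum_ar_a$ of red
edges is at most $\sqrt{(2M+D+2n)D\log(n+1)}$. The number of blue edges exceeds
it by at most $D/2$.
\end{proof}

\end{document}
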